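\documentclass{amsart}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal regularity of envelopes with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quasi-plurisubharmonic envelopes with an exponentially H\"older continuous singularity type are $C^{1,1}$ on their ample locus, for any smooth real $(1,1)$-form on any compact complex manifold. In particular the envelope of a big class, nef or not, has locally bounded real Hessian on the ample locus. Examples on $\mathbb P^2$ show that the H\"older condition cannot be replaced by a modulus of continuity weaker than all H\"older moduli, and that for a general singularity type even continuity fails. Finally we show that geodesic rays coming from exponentially H\"older continuous test curves are $C^{1,1}$ in space and time.
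\end{abstract}
\maketitle

\section{Introduction}

This paper is about the regularity of the envelopes with prescribed singularities studied by Ross and Witt Nystr\"om \cite{RWN}. Our data are a compact connected complex manifold $X$ with a Hermitian form $\omega$, a smooth real $(1,1)$-form $\theta$, a continuous function $f$ and a quasi-plurisubharmonic function $\psi$. Neither $\omega$ nor $\theta$ need be closed. The associated \emph{maximal envelope} is
\[ f_{[\psi]}=\sup\{v\in\PSH(X,\theta): v\le f \text{ and } v\le \psi+O(1)\}^*,\]
where the star denotes upper semicontinuous regularisation.

The main theorem of \cite{RWN} concerns the case in which $\theta$ is the curvature of a line bundle $L$, and $\psi$ comes from a positive metric on a line bundle $F$, is smooth away from its singular locus, and has $e^\psi$ H\"older continuous. It says that if $f$ is Lipschitz or $C^{1,1}$, then so is $f_{[\psi]}$ outside $\mathbb B_+(L-F)\cup\Sing(\psi)$. The proof moves the envelope along holomorphic vector fields on the total space of $L^*$, and so depends on having a line bundle.

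We give a different argument which applies to every $X$ and $\theta$. After some preparation in Sections \ref{sec:prelim} and \ref{sec:envelopes}, it is carried out in Section \ref{sec:regularity}. The examples of Section \ref{sec:examples} show that the remaining hypothesis on $\psi$ is sharp, and use only the statement of Theorem \ref{thm:main}. Section \ref{sec:rays} treats geodesic rays and can be read directly after Proposition \ref{prop:transform}.

\subsection{Regularity}
We call $\psi$ \emph{exponentially H\"older continuous} if $e^\psi$ is H\"older continuous on $X$. In contrast to \cite{RWN}, no smoothness is included in this definition. Consider the quasi-plurisubharmonic functions $\rho$ such that
\begin{equation}\label{eq:rho}
\theta+dd^c\rho\ge\epsilon\omega\ \text{ for some }\epsilon>0,\qquad \rho\le\psi+O(1).
\end{equation}
The \emph{ample locus} $\Amp(\theta,\psi)$ is the open set of points near which some such $\rho$ is bounded. In the situation of \cite{RWN} it contains the complement of $\mathbb B_+(L-F)\cup\Sing(\psi)$.

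\begin{theorem}\label{thm:main}
Let $\psi$ be exponentially H\"older continuous, and let $f\in C^{k,\gamma}(X)$ with $k\in\{0,1\}$ and $0<\gamma\le1$. Then $f_{[\psi]}$ is locally $C^{k,\gamma}$ on $\Amp(\theta,\psi)$, and on this set the regularisation in its definition is unnecessary.

Moreover, if $f\in C^{1,1}(X)$ and $\rho$ satisfies \eqref{eq:rho}, there are constants $B,C$ such that
\[|\nabla f_{[\psi]}|+|\nabla^2 f_{[\psi]}|\le Ce^{-B\rho}\]
almost everywhere on the open set where $\rho$ is locally bounded.
\end{theorem}

Here $\nabla^2$ is the full real Hessian. The $C^{1,1}$ statement also holds when $f$ is the minimum of finitely many $C^{1,1}$ functions. One cannot expect more, since envelopes need not be $C^2$ even for smooth $f$ and $\psi=0$ \cite[Example 5.2]{Berman}. To our knowledge the theorem is new already when no singularity is prescribed.

\begin{corollary}\label{cor:big}
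Suppose $\theta$ is closed and its class is big. For $f\in C^{1,1}(X)$ the envelope $\sup\{v\in\PSH(X,\theta):v\le f\}$ is locally $C^{1,1}$ on the ample locus of the class.
\end{corollary}

\subsection{Sharpness of the H\"older condition}
The definition of $\Amp(\theta,\psi)$ makes sense for every $\psi$, so one may ask whether the H\"older condition is needed. It is, even for line bundles with $L-F$ ample and a single singular point.

\begin{theorem}\label{thm:sharp}
Let $X=\mathbb P^2$, $\theta=2\omega_{FS}$, $f=0$ and $p=[1:0:0]$.
\begin{enumerate}
\item Let $\varpi\colon(0,\infty)\to(0,\infty)$ be increasing, with $t^\alpha=O(\varpi(t))$ as $t\to0$ for every $\alpha>0$. There is a $\psi\in\PSH(X,\omega_{FS})$, smooth on $X\setminus\{p\}$ and satisfying $|e^{\psi(x)}-e^{\psi(y)}|\le C\varpi(d(x,y))$, such that the Laplacian of $f_{[\psi]}$ is not locally bounded on $X\setminus\{p\}$.
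\item There is a $\psi\in\PSH(X,\omega_{FS})$, locally bounded on $X\setminus\{p\}$, such that $f_{[\psi]}$ is not continuous on $X\setminus\{p\}$.
\end{enumerate}
In both cases $\Amp(\theta,\psi)=X\setminus\{p\}$.
\end{theorem}

\subsection{Geodesic rays}
Now take $\theta=\omega$. A function $v(x,t)$, with $t$ in an open interval, is a \emph{subgeodesic} if $v(x,\re w)$ is $\omega$-plurisubharmonic in $(x,w)$. Let $\nu>0$, and let $\Psi$ be a function on $X\times(0,\infty)$ such that, for some $C,\alpha>0$,
\begin{equation}\label{eq:Psi}
0\le\Psi(x,t)\le\nu t,\qquad |e^{\Psi(x,t)-\nu t}-e^{\Psi(y,t)-\nu t}|\le C\,d(x,y)^\alpha .
\end{equation}
Put $\Phi(x,0)=0$, and for $t>0$ put
\begin{equation}\label{eq:Phi}
\Phi=\sup\{v: v\text{ is a subgeodesic on }X\times(0,\infty),\ v\le\nu t,\ v\le\Psi+O(1)\}.
\end{equation}

The example to have in mind is $\Psi=\sup_\lambda\{\psi_\lambda+\lambda t\}^*$, where $\psi_\lambda\le0$, $\lambda\in(0,\nu)$, is a test curve in the sense of \cite{RWN}. Then \eqref{eq:Psi} is exponential H\"older continuity of the test curve, read with the pole $\nu t$ removed and required only in the $X$ direction. By \cite[Theorem 1.6]{RWN} the envelope $\Phi^*$ is the Legendre transform of the test curve, which is the weak geodesic ray constructed in \cite{RWN0}. According to \cite[Theorem 1.8]{RWN} this ray is $C^{1,1}$ in $x$ and Lipschitz in $t$, and the authors expect it to be $C^{1,1}$ in $t$ as well. We confirm this.

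\begin{theorem}\label{thm:rays}
If $\Psi$ satisfies \eqref{eq:Psi}, then $\Phi\in C^{1,1}(X\times[0,T])$ for every $T$. There is a constant $C$ such that $0\le\partial_t^2\Phi\le C$, and all second derivatives of $\Phi$ are bounded by $Ce^{Ct}$.
\end{theorem}

\medskip
\noindent{\bf Comparison with other works:} For $\psi=0$, the $C^{1,1}$ regularity was proved by Berman \cite{Berman} for big line bundles, by Tosatti \cite{Tosatti} and Chu--Zhou \cite{CZ} for K\"ahler classes (the latter also for Hermitian forms), and by Chu--Tosatti--Weinkove \cite{CTW} for nef and big classes on K\"ahler manifolds. The last three papers use Berman's approximation by Monge--Amp\`ere equations \cite{Berman2}. See \cite{DR} for minima of obstacles, and \cite{LPT} for H\"older obstacles when $\theta>0$.

For a general big class the best result we know is the bound on the Laplacian. It was stated by Berman--Demailly \cite{BD} and proved by Di Nezza--Trapani \cite{DNT}, who need only that $f$ has bounded Laplacian. The recent work of Guyett--Mc Gowan \cite{GM} removes nefness in a different problem, the Monge--Amp\`ere equation with positive density.

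With prescribed singularities, McCleerey \cite[Theorem 1.1]{Mc} extended the $C^{1,1}$ theorem of \cite{RWN} to transcendental classes on K\"ahler manifolds, assuming that $\psi\in\PSH(X,\theta')$ has analytic singularities and that $[\theta-\theta']$ is nef. Theorem \ref{thm:main} contains both of these results. Regularity of rays coming from test configurations is due to Phong--Sturm \cite{PS} and, for the real Hessian, to \cite{CTW}.

Our proof uses several known ideas. Bounding second differences by building a competitor for the envelope goes back to Bedford--Taylor \cite{BT}. Taking a Legendre transform in the scale parameter, with a convex correction term, is due to Kiselman \cite{Kiselman} and Demailly \cite{Demailly}. The way we combine this transform with $\rho$ follows \cite{BD,DNT}. Those papers apply it to averages over small balls, which detect only the Laplacian. We apply it instead to the maximum of $\frac12(v(y)+v(z))$ over pairs $y,z$ that are almost symmetric about a point $x$. The size of such a triple is measured as in the semiconcavity estimates of Ishii--Lions \cite{IL}. Holomorphic variations of the maximiser in a one-point sup-convolution appear in Chu--Liu \cite{CL}, who follow Cheng and Xu. The new step here is Lemma \ref{lem:motion}, by which triples can be translated and rescaled holomorphically with errors small enough for a second order estimate.

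\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-plurisubharmonic functions}
We write $dd^c=i\partial\bar\partial$, and $|\xi|^2=i\xi\wedge\bar\xi$ for a $(1,0)$-form $\xi$. In coordinates $|dx|^2=\sum_j|dx_j|^2$. The distance $d$ of $\omega$ is normalised so that $d(x,x_0)=(1+o(1))|x-x_0|$ in any coordinates with $\omega=|dx|^2$ at $x_0$. Pullbacks by projections are suppressed, and the constant $C$ may change from line to line.

A function is \emph{quasi-plurisubharmonic} if it is locally the sum of a smooth function and a plurisubharmonic (psh) one. It is \emph{$\theta$-psh}, written $v\in\PSH(X,\theta)$, if also $\theta+dd^cv\ge0$. We include the constant $-\infty$ in $\PSH(X,\theta)$. This class is closed under finite maxima, and under regularised suprema of families that are locally bounded above. If $H$ is holomorphic and $v$ is $\theta$-psh, then $v\circ H$ is $H^*\theta$-psh. These facts do not need $\theta$ to be closed, because near any point and for any $\epsilon>0$ there is a smooth $g$ with $\theta<dd^cg<\theta+\epsilon\omega$.

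\subsection{Two criteria for plurisubharmonicity}

\begin{lemma}\label{lem:support}
Let $G$ be upper semicontinuous. Suppose that near each point $o$ with $G(o)>-\infty$ there is a psh function $G_o\le G$ with $G_o(o)=G(o)$. Then $G$ is psh.
\end{lemma}
\begin{proof}
On each complex line through $o$, the function $G$ inherits from $G_o$ the submean inequality on all sufficiently small circles centred at $o$.
\end{proof}

\begin{theorem}[Kiselman's minimum principle \cite{Kiselman}]\label{thm:kiselman}
Let $V\subset\mathbb C^N$ be open and let $\Omega\subset V\times\mathbb C$ be a pseudoconvex open set whose fibres over $V$ are half-planes $\{\re\tau<\mathrm{const}\}$. If $G$ is psh on $\Omega$ and independent of $\operatorname{Im}\tau$, then $\inf_\tau G(\cdot,\tau)$ is psh on $V$.
\end{theorem}

\section{Maximal Envelopes}\label{sec:envelopes}

\begin{definition}
A \emph{competitor} is a $v\in\PSH(X,\theta)$ with $v\le f$ and $v\le\psi+C_v$ for some constant $C_v$. We write $P_{[\psi]}f$ for the pointwise supremum of the competitors, so that $f_{[\psi]}=(P_{[\psi]}f)^*$.
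\end{definition}

The maximum of two competitors is a competitor. Hence a single sequence of competitors approximates $P_{[\psi]}f$ at any finite set of points. It is also clear that
\begin{equation}\label{eq:contraction}
P_{[\psi]}f_1\le P_{[\psi]}f_2+\sup_X|f_1-f_2|.
\end{equation}
Adding a constant to $\psi$ changes nothing, so we may assume $\psi\le0$.

\begin{example}[Big classes]
Let $\theta$ be closed and $\psi=0$. A point lies in the ample locus of $[\theta]$ if some K\"ahler current $\theta+dd^c\rho$ is smooth near it. Such a point lies in $\Amp(\theta,0)$, so Corollary \ref{cor:big} follows from Theorem \ref{thm:main}.
\end{example}

\begin{example}[Line bundles]
Let $\phi$ be a continuous metric on $L$, and fix smooth metrics $\phi_L,\phi_F$ on $L,F$. Put $\theta=dd^c\phi_L$ and $f=\phi-\phi_L$, and write the singular positive metric on $F$ as $\phi_F+\psi$. Then $\phi_L+f_{[\psi]}$ is the maximal envelope of \cite{RWN}. If $x\notin\mathbb B_+(L-F)$, a Kodaira decomposition gives a metric $\phi_L-\phi_F+\rho_0$ on $L-F$ that is smooth near $x$ and has curvature at least $\epsilon\omega$. The function $\rho=\rho_0+\psi$ satisfies \eqref{eq:rho}. So $\Amp(\theta,\psi)$ contains the complement of $\mathbb B_+(L-F)\cup\Sing(\psi)$, where $\Sing(\psi)$ is the set of points near which $\psi$ is unbounded.
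\end{example}

\begin{example}[Analytic singularities]
Let $X$ be K\"ahler and $\theta$ closed. Suppose $\psi$ has analytic singularities, which become those of an effective $\mathbb R$-divisor $E$ on a log resolution $\pi$ that is an isomorphism off $E$. If $T$ is a K\"ahler current in $\pi^*[\theta]-[E]$, then a potential of $\pi_*(T+[E])$ satisfies \eqref{eq:rho}. So $\Amp(\theta,\psi)$ contains the image of the ample locus of $\pi^*[\theta]-[E]$ with $E$ removed. This covers both cases of \cite[Theorem 1.1]{Mc}.
\end{example}

\section{Regularity of Maximal Envelopes}\label{sec:regularity}

Fix $m\in\{1,2\}$. The choice $m=1$ will give first order estimates, and $m=2$ second order ones. In the first two subsections the constants depend only on $X$, $\omega$, $\theta$ and the choice of charts.

\subsection{Holomorphic families of triples}
Choose finitely many charts $\varphi_j$ covering $X$, and a smooth partition of unity $\chi_j$ with compact supports in their domains. For $y,z$ within a small fixed distance of $x$ put
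\[a_j=\tfrac12\big(\varphi_j(y)-\varphi_j(z)\big),\qquad b_j=\tfrac12\big(\varphi_j(y)+\varphi_j(z)\big)-\varphi_j(x).\]
We define the \emph{size} of the triple $(x,y,z)$ by
\[ r(x,y,z)=\Big(\sum_j\chi_j(x)\big(|a_j|^{2m}+|b_j|^2\big)\Big)^{1/(2m)}.\]
On compact subsets of an overlap, Taylor's formula gives $|a_j|\le C|a_k|$ and $|b_j|\le C(|b_k|+|a_k|^2)$. So for $x$ in a compact subset of any chart, and small $a,b$,
\begin{equation}\label{eq:size}
C^{-1}\big(|a|+|b|^{1/m}\big)\le r(x,\,x+a+b,\,x-a+b)\le C\big(|a|+|b|^{1/m}\big).
\end{equation}
In particular $d(x,y)+d(x,z)\le Cr(x,y,z)$. Thus for small $r_*$ the set $\{r\le r_*\}$ is compact and lies in the interior of the domain of $r$.

\begin{lemma}\label{lem:motion}
There are constants $r_*\in(0,1)$ and $C_0\ge1$ with the following property. Let $(x_0,y_0,z_0)$ have size $r_0\in(0,r_*]$. Then there are holomorphic maps $y(x,q)$ and $z(x,q)$ from a neighbourhood of $(x_0,0)$ in $X\times\mathbb C$ to $X$, with values $y_0$ and $z_0$ at $(x_0,0)$, such that
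\begin{align}
\log r(x,y,z)&\le\log r_0+\re q+C_0\big(d(x,x_0)^2+r_0^m|q|^2\big)&&\text{near }(x_0,0),\label{eq:motion1}\\
\tfrac12(y^*\theta+z^*\theta)&\le\theta+C_0r_0^m\big(\omega+|dq|^2\big)&&\text{at }(x_0,0).\label{eq:motion2}
\end{align}
The neighbourhood is allowed to depend on the triple.
\end{lemma}

\begin{proof}
Work in a chart $\varphi_k$ with $x_0\in\operatorname{supp}\chi_k$, and let $x$ range over a fixed compact neighbourhood of this support. For $(a,b)$ in the compact set $\Sigma=\{|a|^{2m}+|b|^2=1\}$ and small $\lambda\in\mathbb C$, put
\[y=x+\lambda a+\lambda^mb,\qquad z=x-\lambda a+\lambda^mb .\]
Expanding the transition map $H=\varphi_j\circ\varphi_k^{-1}$ at $x$, we find $a_j=\lambda\tilde a_j$ and $b_j=\lambda^m\tilde b_j$, where $\tilde a_j,\tilde b_j$ are holomorphic in $(x,\lambda,a,b)$. At $\lambda=0$,
\[\tilde a_j=H'(x)a,\qquad \tilde b_j=H'(x)b+\tfrac{m-1}{2}H''(x)(a,a).\]
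These do not both vanish, since $H'(x)$ is invertible. Hence
\[\log r(x,y,z)=\log|\lambda|+\ell(x,\lambda),\qquad \ell=\frac1{2m}\log\sum_j\chi_j(x)\big(|\tilde a_j|^{2m}+|\tilde b_j|^2\big),\]
and $\ell$ is smooth for $\lambda$ in a fixed disc, \emph{including at $\lambda=0$}. Its derivatives are bounded uniformly in $(a,b)\in\Sigma$.

By \eqref{eq:size} the given triple has this form for some $(a,b)\in\Sigma$ and some $\lambda_0$ with $0<\lambda_0\le Cr_0$. We fix this $(a,b)$. Near $(x_0,\lambda_0)$,
\[\ell(x,\lambda)\le\ell(x_0,\lambda_0)+\re Q(x-x_0,\lambda-\lambda_0)+C\big(|x-x_0|^2+|\lambda-\lambda_0|^2\big),\]
where $Q$ is a complex linear form with coefficients bounded by $C$. Set
\[\lambda=\lambda_0e^p,\qquad q=p+Q\big(x-x_0,\lambda_0(e^p-1)\big).\]
At $(x,p)=(x_0,0)$ we have $|\partial q/\partial p-1|\le C\lambda_0\le\frac12$, provided $r_*$ is small. So we can solve holomorphically for $p=p(x,q)$, and $|p|\le C(|x-x_0|+|q|)$ near $(x_0,0)$. This makes $y$ and $z$ holomorphic functions of $(x,q)$. Since $|\lambda-\lambda_0|\le2\lambda_0|p|$ for small $p$,
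\[\log r(x,y,z)\le\log r_0+\re q+C\big(|x-x_0|^2+r_0^2|q|^2\big),\]
which gives \eqref{eq:motion1}.

For \eqref{eq:motion2}, let $h(x,\xi)=\sum\theta_{j\bar k}(x)\xi_j\bar\xi_k$ be the Hermitian form of $\theta$. Take a unit tangent vector $(\xi,\zeta)$ at $(x_0,0)$ in the coordinates $(x,p)$. On this vector the Hermitian form of $\frac12(y^*\theta+z^*\theta)-\theta$ takes the value
\[\frac12\sum_{\pm}h\big(x_0\pm\lambda_0a+\lambda_0^mb,\ \xi\pm\lambda_0\zeta a+m\lambda_0^m\zeta b\big)-h(x_0,\xi).\]
In the Taylor expansion of $h$ at $(x_0,\xi)$ the linear terms carrying the sign $\pm$ cancel, so this value is $O(\lambda_0^m)$. Finally $|dx|^2+|dp|^2\le C(\omega+|dq|^2)$ at $(x_0,0)$.
\end{proof}

\subsection{A Legendre transform over triples}
Put $A=2C_0$, $K=72C_0$ and $\eta(s)=Ke^{ms}$. Fix $\delta_0>0$ with $2\delta_0\le r_*$ and $mK\delta_0^m\le\frac12$. Thus $m\eta(s)\le\frac12$ and $e^{\eta(s)}\le2$ whenever $s<\log\delta_0$.

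For use in Section \ref{sec:rays} we allow a holomorphic parameter. Let $W$ be a point or an open subset of $\mathbb C$, and let $v\in\PSH(X\times W,\theta)$. Omitting the variable $w\in W$ from the notation, we write
\[\bar v(y,z)=\tfrac12\big(v(y)+v(z)\big).\]
For $s<\log\delta_0$, $c>0$ and $0<\delta\le\delta_0$ define
\begin{align*}
U(x,s)&=\eta(s)+\max\big\{\bar v(y,z): r(x,y,z)\le e^{s+\eta(s)}\big\},\\
v_{c,\delta}(x)&=\inf_{s<\log\delta}\big\{U(x,s)+c(\log\delta-s)\big\}.
\end{align*}
Since $v$ is upper semicontinuous and $\{r\le r_*\}$ is compact, the maximum is attained and $U$ is upper semicontinuous in $(x,w,s)$.

\begin{lemma}\label{lem:psh}
Let $g,\sigma$ be smooth functions on a coordinate ball $V\subset X$ with $dd^cg>\theta$ and $dd^c\sigma>A\omega$. Then
\[G(x,w,\tau)=g(x)+U\big(x,\re\tau+\sigma(x)\big)\]
is psh on $\{\re\tau+\sigma(x)<\log\delta_0\}\subset V\times W\times\mathbb C$.
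\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:support} at a point $o=(x_0,w_0,\tau_0)$. Put
\[S=\re\tau+\sigma(x),\qquad T=S+\eta(S),\]
and let $S_0,T_0$ be their values at $o$. Choose $(y_0,z_0)$ attaining the maximum in $U(x_0,S_0)$ for the parameter $w_0$, and let $r_0\le e^{T_0}$ be the size of $(x_0,y_0,z_0)$. If $r_0=0$ then $y_0=z_0=x_0$, and $G_o=g+v+\eta(S)$ is a psh minorant of $G$ with equality at $o$. So assume $r_0>0$.

With $\xi=(x-x_0,\tau-\tau_0)$, write the Taylor expansion of $T$ as
\[T=T_0+\re q(x,\tau)+\mathcal L(\xi)+o(|\xi|^2).\]
Here $q$ is a holomorphic polynomial of degree at most two vanishing at $(x_0,\tau_0)$, and $\mathcal L$ is the Levi form of $T$ there. At this point $dq=2\partial T=2(1+m\eta)\partial S$. Therefore $|dq|^2\le9|\partial S|^2$, and $\partial q/\partial\tau\neq0$, so that $(x,q)$ are local coordinates. Also $r_0^m\le4e^{mS_0}=4\eta(S_0)/K$. It follows that at $(x_0,\tau_0)$
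\begin{equation}\label{eq:gain}
dd^c\big(\eta(S)\big)=m\eta\,dd^c\sigma+m^2\eta|\partial S|^2\ge\frac{\eta}{9}\big(\omega+|dq|^2\big)\ge2C_0r_0^m\big(\omega+|dq|^2\big).
\end{equation}
Adding $dd^c\sigma$ gives $dd^cT\ge2C_0(\omega+r_0^m|dq|^2)$ there. The form on the right is positive definite, so half of it absorbs the Taylor remainder. Hence near $(x_0,\tau_0)$
\[T\ge\log r_0+\re q+C_0\big(d(x,x_0)^2+r_0^m|q|^2\big).\]

Now substitute $q=q(x,\tau)$ into the maps $y,z$ of Lemma \ref{lem:motion}. By \eqref{eq:motion1} we have $r(x,y,z)\le e^T$ near $(x_0,\tau_0)$. Consequently
\[G\ge G_o:=g+\eta(S)+\bar v(y,z)\]
near $o$, with equality at $o$. By \eqref{eq:motion2} and \eqref{eq:gain},
\[dd^c\big(g+\eta(S)\big)>\tfrac12(y^*\theta+z^*\theta)\]
as forms in $(x,\tau)$ at $(x_0,\tau_0)$, and hence nearby. The function $\bar v(y,z)$ is $\frac12(y^*\theta+z^*\theta)$-psh in $(x,w,\tau)$. So $G_o$ is psh near $o$.
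\end{proof}

\begin{proposition}\label{prop:transform}
Let $v\in\PSH(X\times W,\theta)$, $c>0$ and $0<\delta\le\delta_0$.
\begin{enumerate}
\item $v_{c,\delta}\in\PSH(X\times W,\theta+Ac\,\omega)$.
\item For every $x$ and every $R\ge0$,
\[v_{c,\delta}(x)\le K\delta^m+cR+\max\{\bar v(y,z):r(x,y,z)\le2\delta e^{-R}\}.\]
\item If $R\ge0$ and $r(x,y,z)\le\delta e^{-R}$, then
\[v_{c,\delta}(x)\ge\min\{\bar v(y,z),\ v(x)+cR\}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
With $g,\sigma,G$ as in Lemma \ref{lem:psh},
\[g+c\sigma+v_{c,\delta}=c\log\delta+\inf\{G-c\re\tau:\re\tau+\sigma(x)<\log\delta\}.\]
The set $\{\re\tau+\sigma(x)<\log\delta\}\subset V\times W\times\mathbb C$ is pseudoconvex because $\sigma$ is psh. So the left side is psh by Theorem \ref{thm:kiselman}. Near any point we may take $dd^cg$ and $dd^c\sigma$ as close as we like to $\theta$ and $A\omega$, and (1) follows.

For (2), let $s$ increase to $\log\delta-R$ and use $e^{\eta(s)}\le2$. For (3), note that $U(x,s)\ge\bar v(y,z)$ when $s\ge\log\delta-R$. For smaller $s$ we have $U(x,s)\ge v(x)$ and $c(\log\delta-s)\ge cR$.
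\end{proof}

\subsection{The main estimate}
From now on $\psi\le0$, and $e^\psi$ is H\"older continuous with exponent $\alpha$. We write $u=P_{[\psi]}f$ for the envelope \emph{before} regularisation.

\begin{proposition}\label{prop:estimate}
Let $\rho$ be a quasi-plurisubharmonic function such that, for some $\epsilon>0$,
\begin{equation}\label{eq:rho2}
\theta+dd^c\rho\ge\epsilon\omega,\qquad\rho\le(1+\epsilon)\psi+O(1),\qquad\rho\le f.
\end{equation}
Let $0<\beta\le m$ and $\Lambda\ge1$, and suppose that
\begin{equation}\label{eq:obstacle}
\bar f(y,z)-f(x)\le\Lambda r^\beta
\end{equation}
for all triples of size $r\le r_*$. Then there is a constant $B$, depending only on $A$, $K$, $\delta_0$, $\epsilon$, $\alpha$ and $\beta$, such that
\begin{equation}\label{eq:estimate}
\bar u(y,z)-u(x)\le\Lambda e^{B(1+u(x)-\rho(x))}r^\beta
\end{equation}
for all such triples for which $\rho(x)>-\infty$ and the right side is at most $1$.
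\end{proposition}

\begin{proof}
Note that $\rho$ is a competitor, so $\rho\le u$. Put
\[B_1=\epsilon^{-1}\max\{A,\alpha^{-1}\},\qquad c_0=\min\{\delta_0^\beta,(2B_1)^{-1}\}.\]
Let $\delta>0$ be such that $c:=\Lambda\delta^\beta\le c_0$. Then $\delta\le\delta_0$ and $\kappa:=B_1c\le\frac12$. We claim that if $v$ is a competitor, then so is
\[\tilde v=(1-\kappa)v_{c,\delta}+\kappa\rho-(K+4)c.\]

First, Proposition \ref{prop:transform}(1) gives $\theta+dd^c\tilde v\ge(\kappa\epsilon-Ac)\omega\ge0$. Next, Proposition \ref{prop:transform}(2) with $R=0$ and \eqref{eq:obstacle} give
\[v_{c,\delta}\le f+K\delta^m+\Lambda(2\delta)^\beta\le f+(K+4)c,\]
so $\tilde v\le f$.

It remains to check the singularity type. Where $\psi=-\infty$ we have $\rho=\tilde v=-\infty$. At any other point $x$, apply Proposition \ref{prop:transform}(2) with $R=-\psi(x)/\alpha$. The points $y,z$ that occur lie within distance $Ce^{\psi(x)/\alpha}$ of $x$. By H\"older continuity, $e^{\psi(y)}$ and $e^{\psi(z)}$ are then at most $Ce^{\psi(x)}$. Hence
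\[v_{c,\delta}(x)\le(1-c/\alpha)\psi(x)+O(1)\]
uniformly in $x$. Now
\[(1-\kappa)(1-c/\alpha)+\kappa(1+\epsilon)\ge1-c/\alpha+\kappa\epsilon\ge1\]
and $\psi\le0$. So $\tilde v\le\psi+O(1)$, and the claim is proved.

Thus $\tilde v\le u$. If $r(x,y,z)\le\delta e^{-R}$, Proposition \ref{prop:transform}(3) yields
\[(1-\kappa)\min\{\bar v(y,z),\,v(x)+cR\}+\kappa\rho(x)\le u(x)+(K+4)c .\]
Let $v$ run through a sequence of competitors converging to $u$ at $x$, $y$ and $z$. After subtracting $(1-\kappa)u(x)+\kappa\rho(x)$ and using $\kappa\le\frac12$, we obtain
\[\min\{\bar u(y,z)-u(x),\ cR\}\le2c\big(B_1(u(x)-\rho(x))+K+4\big).\]

Given a triple of size $r>0$, we choose
\[R=2\big(B_1(u(x)-\rho(x))+K+5\big),\qquad\delta=re^R.\]
Provided $c=\Lambda e^{\beta R}r^\beta\le c_0$, the minimum above is strictly less than $cR$, and so
\[\bar u(y,z)-u(x)\le cR=\Lambda Re^{\beta R}r^\beta.\]
Finally take $B$ so large that $(R+c_0^{-1})e^{2R}\le e^{B(1+u(x)-\rho(x))}$ for every value of $u(x)-\rho(x)\ge0$. Then the proviso holds whenever the right side of \eqref{eq:estimate} is at most $1$, and \eqref{eq:estimate} follows.
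\end{proof}

\subsection{Proof of Lipschitz and H\"older regularity}
We begin the proof of Theorem \ref{thm:main}. Let $\rho_0$ satisfy \eqref{eq:rho} and be bounded on a small coordinate ball $V$. Then $\psi$ is bounded on $V$ as well. Since $\psi$ is quasi-plurisubharmonic, the function
\begin{equation}\label{eq:newrho}
\rho=\rho_0+\epsilon\psi-\sup_X\rho_0-\sup_X|f|
\end{equation}
satisfies \eqref{eq:rho2} if $\epsilon$ is small. Both $\rho$ and $u$ are bounded on $V$. So if $f$ satisfies \eqref{eq:obstacle}, then
\begin{equation}\label{eq:local}
\bar u(y,z)-u(x)\le C\Lambda r^\beta
\end{equation}
for all triples in $V$ of size $r\le r_*$. Indeed this is \eqref{eq:estimate} when the right side of \eqref{eq:estimate} is at most $1$, and otherwise it follows from the boundedness of $u$. The constant $C$ depends on $f$ only through an upper bound for $\sup_X|f|$.

If $f\in C^{0,\gamma}(X)$, then \eqref{eq:obstacle} holds with $m=1$ and $\beta=\gamma$. Taking $z=y$ in \eqref{eq:local} and using \eqref{eq:size} gives $u(y)-u(x)\le C\Lambda|y-x|^\gamma$ for nearby $x,y\in V$. Thus $u$ is locally $C^{0,\gamma}$ on $\Amp(\theta,\psi)$. In particular it is continuous there, and so equals $f_{[\psi]}$ there. This proves the case $k=0$.

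\subsection{Proof of $C^{1,1}$ and $C^{1,\gamma}$ regularity}
Let $f\in C^{1,1}(X)$ and $m=2$. In a chart,
\[\bar f(x+a+b,\,x-a+b)-f(x)\le C\|f\|_{C^{1,1}}\big(|a|^2+|b|\big).\]
So by \eqref{eq:size} the bound \eqref{eq:obstacle} holds with $\beta=2$ and $\Lambda=1+C\|f\|_{C^{1,1}}$. (Condition \eqref{eq:obstacle} is preserved by finite minima, which accounts for the remark following Theorem \ref{thm:main}.) Taking $y=x+h$ and $z=x-h$ in \eqref{eq:local} gives
\[u(x+h)+u(x-h)-2u(x)\le C\Lambda|h|^2.\]
Hence every eigenvalue of the real Hessian of a mollification of $u$ is at most $C\Lambda$. Their sum is at least $-C$, because $u=f_{[\psi]}$ is $\theta$-psh on $V$. So all the eigenvalues are bounded, $u$ is $C^{1,1}$ on $V$, and in these coordinates
\begin{equation}\label{eq:linear}
|D^2u|\le C\big(1+\|f\|_{C^{1,1}}\big)\quad\text{on }V.
\end{equation}

In particular $u$ is twice differentiable almost everywhere on $V$. At such a point $x$ we repeat the argument with \eqref{eq:estimate} in place of \eqref{eq:local}, for $m=\beta=1$ and for $m=\beta=2$, working in one of the fixed charts $\varphi_j$. This gives $|\nabla u|+|\nabla^2u|\le Ce^{B(u-\rho)}$ at $x$, with constants independent of $V$. By \eqref{eq:newrho} and $\rho_0\le\psi+O(1)$ we have $u-\rho\le C-(1+\epsilon)\rho_0$. This is the last assertion of the theorem.

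Finally let $f\in C^{1,\gamma}(X)$ with $\gamma<1$. A partition of unity and convolution with an even kernel give smooth functions $f_t$, for small $t>0$, with
\[|f-f_t|\le Ct^{1+\gamma},\qquad\|f_t\|_{C^{1,1}}\le Ct^{\gamma-1}.\]
Apply \eqref{eq:linear} to $f_t$ with $t=|h|$, and use \eqref{eq:contraction}. We get
\[|u(x+h)+u(x-h)-2u(x)|\le C|h|^{1+\gamma}\]
on $V$. As $u$ is locally Lipschitz, the same bound holds for its product with a cut-off function. By Zygmund's characterisation of H\"older spaces through second differences \cite[Chapter V, \S4]{Stein}, $u$ is locally $C^{1,\gamma}$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Singularities that are not exponentially H\"older continuous}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp}. Write $\omega_{FS}=dd^c\log|Z|^2$, $z_i=Z_i/Z_0$, $\mu_i=|Z_i|^2/|Z|^2$ and $u=f_{[\psi]}$. If $\psi\in\PSH(X,\omega_{FS})$ has $\Sing(\psi)=\{p\}$, then $\rho=\psi$ satisfies \eqref{eq:rho}, and so $\Amp(\theta,\psi)=X\setminus\{p\}$.

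We shall need upper bounds for $u$ along lines. A line is pluripolar, so the regularisation might a priori change the envelope on it. We avoid this as follows. Suppose $\psi\le\psi'+O(1)$, where $\psi'\in\PSH(X,\omega_{FS})$ is exponentially H\"older continuous and singular only at $p$. Then Theorem \ref{thm:main} gives
\begin{equation}\label{eq:upper}
u\le f_{[\psi']}=P_{[\psi']}f\quad\text{on }X\setminus\{p\}.
\end{equation}

\subsection{An envelope with unbounded Laplacian}
For $j\ge1$ let
\[\psi_j=\frac1j\log\big(\mu_1^j+\mu_2\big)=\frac1j\log\big(|Z_1|^{2j}+|Z_2|^2|Z|^{2j-2}\big)-\log|Z|^2.\]
These functions are $\omega_{FS}$-psh and smooth away from $p$, and $\psi_1-\log2\le\psi_j\le0$. We take
\[\psi=\sum_{j\ge1}b_j\psi_j,\qquad b_1=\tfrac12,\quad 0<b_j\le2^{-j},\]
and put $b=\sum b_j\le1$. Then $\psi\in\PSH(X,\omega_{FS})$ and $\Sing(\psi)=\{p\}$.

\begin{lemma}
If the $b_j$ decrease fast enough, then $\psi$ is smooth away from $p$ and $e^\psi$ has modulus of continuity $C\varpi$.
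\end{lemma}
\begin{proof}
For rapidly decreasing $b_j$ the series converges in $C^\infty_{\rm loc}(X\setminus\{p\})$. The function $g=e^{\psi_1/2}$ is Lipschitz and comparable to $d(\cdot,p)$. We have $|g\psi_j|\le Cg^{1/2}$ and $|\nabla(g\psi_j)|\le C_jg^{-2j}$. For nearby points $x,y$, use the first bound if $g(x)\le d(x,y)^{1/(4j)}$ and the second otherwise. This shows that $g\psi_j$, extended by $0$ at $p$, is H\"older continuous. It therefore has modulus of continuity $C_j'\varpi$.

Require also that $\sum b_jC_j'<\infty$. Then $g'=\sum_{j\ge2}b_jg\psi_j\le0$ has modulus of continuity $C\varpi$. So does $e^\psi=ge^{g'/g}$, because both partial derivatives of $(s,s')\mapsto se^{s'/s}$ lie in $[0,1]$ on $\{s>0,\ s'\le0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
For $\lambda_i\ge0$ with $\lambda_0+\lambda_1+\lambda_2=2$ put
\[v_\lambda=\sum_{i=0}^2\lambda_i\log\frac{2\mu_i}{\lambda_i},\]
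omitting the terms with $\lambda_i=0$. This function is $\theta$-psh, and $v_\lambda\le0$ by concavity of the logarithm. Let
\[v_0=v_{(2-b,b,0)},\qquad D=\{Z_2=0,\ 0<2\mu_1<b\}.\]

We first show that $u\le v_0$ on $D$. Apply \eqref{eq:upper} with $\psi'=\sum_{j\le k}b_j\psi_j$, and put $s=\sum_{j\le k}b_j$. On the line $Z_2=0$ we have $\psi'=s\log\mu_1$. So if $v$ is a competitor for $\psi'$, then $v-v_{(2-s,s,0)}$ is subharmonic and bounded above on the punctured disc $\{Z_2=0,\ 0<2\mu_1<s\}$. It is nonpositive on the outer circle, where $v_{(2-s,s,0)}$ vanishes. By the maximum principle $u\le v_{(2-s,s,0)}$ on this disc. Now let $k\to\infty$.

For a lower bound, fix $j$ and consider
\[\lambda(\tau)=\big(2-b+(j-1)\tau,\ b-j\tau,\ \tau\big),\qquad0\le\tau\le b_j/j.\]
We have $\log\mu_1\le\psi_i$ for every $i$, and $\log\mu_2\le j\psi_j$. Therefore
\[v_{\lambda(\tau)}\le(b-j\tau)\log\mu_1+\tau\log\mu_2+O(1)\le\psi+O(1),\]
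so $u\ge v_{\lambda(\tau)}$. Taking $\tau=0$ shows that $u=v_0$ on $D$. Near a point $(z_1,0)$ of $D$, Taylor's formula in $\tau$ gives
\[v_{\lambda(\tau)}-v_0=\tau\Big(1+(j-1)\log\frac{2\mu_0}{2-b}+j\log\frac{b}{2\mu_1}+\log\frac{2\mu_2}{\tau}\Big)+O(\tau^2),\]
with an implied constant depending on $j$. Near this point $2\mu_0>2-b$. For small $z_2\neq0$ we may choose $\tau=2\mu_2(b/2\mu_1)^j$, which makes the last two logarithms cancel. Hence
\[\liminf_{z_2\to0}\frac{(u-v_0)(z_1,z_2)}{\mu_2}\ge2\Big(\frac{b}{2\mu_1(z_1,0)}\Big)^j.\]
Since $j$ is arbitrary and $v_0(z_1,z_2)=v_0(z_1,0)+O(|z_2|^2)$, we conclude that
\begin{equation}\label{eq:blowup}
\lim_{z_2\to0}\frac{u(z_1,z_2)-u(z_1,0)}{|z_2|^2}=+\infty.
\end{equation}

Suppose the Laplacian of $u$ were bounded near $(z_1,0)$. Being $\theta$-psh, $u$ would be continuous with bounded complex Hessian there, so $C|z|^2-u$ would be psh for large $C$. But by \eqref{eq:blowup} its restriction to the line on which $z_1$ is fixed has a strict local maximum at $z_2=0$. This is impossible.
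\end{proof}

\subsection{A discontinuous envelope}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $e_j=z_2-2^{-j}z_1$, and on the unit ball put
\[h=\sum_{j\ge1}4^{-j}\log\big(|z_1|^{2\cdot4^j}+|e_j|^2\big).\]
Each logarithm is at most $\log4$, so $h$ is psh and $h\le\frac13\log4$.

The discs in $\mathbb C$ with centre $2^{-j}$ and radius $2^{-j-2}$ are disjoint. So at a point $z\ne0$ the inequality $|e_j|\ge2^{-j-2}|z_1|$ fails for at most one $j$, and for none if $z_2=0$. When it holds, $|z|\le2^{j+3}|e_j|$. When it fails, $|z_2|\le|z_1|$ and the $j$-th term of $h$ is at least $\log(|z|^2/2)$. Summing,
\begin{equation}\label{eq:hlower}
h\ge\tfrac43\log|z|^2-C,\qquad h(z_1,0)\ge\tfrac13\log|z_1|^2-C.
\end{equation}

On the unit ball define
\[\psi=\max\{h/2,\ \log|2z|^2\}-\log(1+|z|^2).\]
Near $|z|=1$ the second entry of the maximum is the larger, so $\psi$ extends by $\log(4\mu_1+4\mu_2)$ to an $\omega_{FS}$-psh function on $X$, singular only at $p$. Near $p$ the first entry is the larger, by \eqref{eq:hlower}. Since $\psi-\sup_X\psi$ is a competitor,
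\begin{equation}\label{eq:axis}
u(z_1,0)\ge\tfrac16\log|z_1|^2-C\qquad(|z_1|<1).
\end{equation}

On the other hand, for each $j$ we may apply \eqref{eq:upper} with
\[\psi'=\tfrac12\,4^{-j}\log\Big(\mu_1^{4^j}+\frac{|Z_2-2^{-j}Z_1|^2}{|Z|^2}\Big),\]
which equals $\frac12\log\mu_1$ on the line $e_j=0$. If $v$ is a competitor for $\psi'$, then
\[v+2\log(1+|z|^2)-\tfrac12\log|z|^2\]
is subharmonic and bounded above on $\{e_j=0,\ 0<|z|<1\}$. It is therefore at most $2\log2$ there. Thus $u\le\frac12\log|z|^2+2\log2$ on each of these punctured discs, and
\[\limsup_{j\to\infty}u(z_1,2^{-j}z_1)\le\tfrac12\log|z_1|^2+2\log2 .\]
Comparing with \eqref{eq:axis}, we see that $u$ is discontinuous at $(z_1,0)$ for all small $z_1\ne0$.
\end{proof}

\section{Regularity of Geodesic Rays}\label{sec:rays}

We now prove Theorem \ref{thm:rays}, so $\theta=\omega$ and $\Psi$ satisfies \eqref{eq:Psi}. The function $0$ is admissible in \eqref{eq:Phi}. Hence $\Phi=\sup\mathcal W$, where $\mathcal W$ is the set of subgeodesics with $0\le v\le\nu t$ and $v\le\Psi+O(1)$. Each $v\in\mathcal W$ is convex in $t$, and so is $\nu$-Lipschitz in $t$. The same is then true of $\Phi$.

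\subsection{Regularity in the direction of $X$}

\begin{lemma}\label{lem:space}
For $m\in\{1,2\}$ and every triple of size $r\le r_*$,
\[\tfrac12\big(\Phi(y,t)+\Phi(z,t)\big)-\Phi(x,t)\le Ce^{Ct}r^m.\]
Moreover, for each $T$ the function $\Phi$ is a uniform limit on $X\times(0,T]$ of members of $\mathcal W$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal W$. We apply Proposition \ref{prop:transform} with $W=\{\re w>0\}$, $t=\re w$ and $c=\delta^m$, where $\delta\le\delta_0$ and $Ac\le\frac12$. Put $N=\nu/\alpha$. If $d(x,y)\le Ce^{-Nt}$, then \eqref{eq:Psi} gives $e^{\Psi(y,t)}\le e^{\Psi(x,t)}+C$. As $\Psi\ge0$, this implies $\Psi(y,t)\le\Psi(x,t)+O(1)$. So part (2) of the proposition, with $R=0$ and with $R=Nt$, gives
\[v_{c,\delta}\le\nu t+Kc,\qquad v_{c,\delta}\le\Psi+cNt+O(1).\]
Together with part (1), this shows that
\[\tilde v=\max\big\{0,\ (1-Ac)(v_{c,\delta}-cNt-Kc)\big\}\in\mathcal W.\]
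By part (3) and the bound $v\le\nu t$, there is a constant $C_1$ such that
\begin{equation}\label{eq:ray}
\Phi(x,t)\ge\tilde v(x,t)\ge\min\big\{\tfrac12(v(y,t)+v(z,t)),\ v(x,t)+cR\big\}-C_1c(1+t)
\end{equation}
whenever $r(x,y,z)\le\delta e^{-R}$.

Let $v$ tend to $\Phi$ at the three points, and take $R=C_1(1+t)+1$ and $\delta=re^R$. The left side of the first assertion is then at most $cR=Re^{mR}r^m$. If this $\delta$ is too large to be allowed, then $r\ge C^{-1}e^{-R}$, and the assertion follows from $0\le\Phi\le\nu t$. In particular, taking $m=1$ and $z=y$, we see that $\Phi$ is Lipschitz on $X\times[0,T]$.

For the second assertion take $m=1$, a small $c=\delta$, and $R=\nu T/c$. By \eqref{eq:ray},
\[\tilde v(x,t)\ge v(y,t)-C_1\delta(1+T)\qquad\text{if }t\le T\text{ and }r(x,y,y)\le\delta e^{-R}.\]
Choose a finite set $Y\subset X$ containing such a $y$ for every $x$. The family $\mathcal W$ is closed under maxima and uniformly Lipschitz in $t$, so some $v\in\mathcal W$ satisfies $v\ge\Phi-\delta$ on $Y\times(0,T]$. As $\Phi$ is Lipschitz, this gives $\tilde v\ge\Phi-C_T\delta$ on $X\times(0,T]$.
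\end{proof}

Being continuous, $\Phi$ is itself a subgeodesic. The case $m=2$ and the argument leading to \eqref{eq:linear} show that its second derivatives in $x$ are bounded by $Ce^{Ct}$. We also obtain the usual comparison property of a geodesic.

\begin{lemma}\label{lem:comparison}
Let $0\le t_0<t_1$, and let $\Gamma$ be continuous on $X\times[t_0,t_1]$ and a subgeodesic in the interior. If $\Gamma\le\Phi$ for $t=t_0$ and $t=t_1$, then $\Gamma\le\Phi$.
\end{lemma}
\begin{proof}
By convexity $\Gamma\le\nu t$. Given $\epsilon>0$, choose $v\in\mathcal W$ with $v\ge\Phi-\epsilon$ for $t\le t_1$. Then $\Gamma-2\epsilon<v$ near $t=t_0$ and near $t=t_1$. So the function equal to $\max\{v,\Gamma-2\epsilon\}$ for $t_0<t<t_1$, and to $v$ elsewhere, lies in $\mathcal W$. Hence $\Gamma-2\epsilon\le\Phi$.
\end{proof}

\subsection{Regularity in time}
As is usual for this Dirichlet problem, we first use barriers to get an estimate at $t=0$, and then propagate it by translation in $t$.

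\begin{lemma}\label{lem:boundary}
There is a constant $C_2$ such that $\frac12\Phi(x,2h)\le\Phi(x,h)+C_2h^2$ for all $x\in X$ and $0<h\le\frac12$.
\end{lemma}

\begin{proof}
Fix $x_0$, and take coordinates on a ball $\{|x|<2\}$ centred at $x_0$, obtained by translating and rescaling one of finitely many charts. All constants below are independent of $x_0$. Let $L>0$ be a Lipschitz constant for $\Phi$ in these coordinates for $t\le1$.

For small $\xi\ne0$ the function $\Phi(x+\xi,t)$ is $(1+C|\xi|)\omega$-psh on $\{|x|<\frac32\}$. So for a large fixed $C_3$, and all small $\xi$,
\[\Gamma_\xi=(1-C_3|\xi|)\,\Phi(x+\xi,t)-2L|\xi|\big(|x|^2+t\big)\]
is a subgeodesic there. On $\{|x|\le1\}\times[0,1]$ we have $\Gamma_\xi<\Phi$ where $|x|=1$ or $t=1$, and $\Gamma_\xi\le\Phi$ where $t=0$. Lemma \ref{lem:comparison} therefore applies to $\max\{\Phi,\Gamma_\xi\}$, extended by $\Phi$ outside the unit ball. At $x=0$ it gives $\Phi(\xi,t)-\Phi(0,t)\le(C_3\nu+2L)|\xi|t$. As $x_0$ was arbitrary,
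\begin{equation}\label{eq:tangential}
|\Phi(x,t)-\Phi(y,t)|\le Ct\,d(x,y)\qquad(x,y\in X,\ t\le1).
\end{equation}

Next, by cutting off a small multiple of $|x|^2$ to a constant, choose a smooth function $\zeta$ on $X$ with $\zeta(x_0)=0$, $\zeta\ge C^{-1}d(\cdot,x_0)^2$ and $dd^c\zeta\le\omega$. By \eqref{eq:tangential}, for a suitable $C_2$,
\[\Phi(x,2h)\ge\Phi(x_0,2h)-Ch\,d(x,x_0)\ge\Phi(x_0,2h)-2C_2h^2-\zeta(x).\]
Thus the subgeodesic
\[\Gamma(x,t)=\frac{t}{2h}\big(\Phi(x_0,2h)-2C_2h^2\big)-\zeta(x)\]
lies below $\Phi$ for $t=0$ and $t=2h$. Lemma \ref{lem:comparison} gives $\Gamma(x_0,h)\le\Phi(x_0,h)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
For $0<h\le\frac12$, $\epsilon>0$ and $t\ge h$, consider the subgeodesic
\[\Gamma(x,t)=\tfrac12\big(\Phi(x,t+h)+\Phi(x,t-h)\big)-C_2h^2-\epsilon t.\]
It lies below $\Phi$ at $t=h$ by Lemma \ref{lem:boundary}, and for all large $t$ because $\Phi$ is $\nu$-Lipschitz in $t$. So $\Gamma\le\Phi$ by Lemma \ref{lem:comparison}. Letting $\epsilon\to0$ and recalling that $\Phi$ is convex in $t$, we get $0\le\partial_t^2\Phi\le2C_2$.

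We have already bounded the second derivatives in $x$. So the positive current $\omega+dd^c\Phi(x,\re w)$ has trace at most $Ce^{Ct}$, and all its coefficients obey the same bound. Among them are $\partial_{x_j}\partial_{\bar w}\Phi=\frac12\partial_{x_j}\partial_t\Phi$. Since $\Phi$ is real, these control all the mixed derivatives. Thus the full real Hessian is bounded by $Ce^{Ct}$ on $X\times(0,\infty)$, and $\Phi$ is $C^{1,1}$ up to $t=0$.
\end{proof}

\end{document}
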